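# Power-Law Bounds on Persistence in the Zero-Temperature Dynamics of the Diluted Ising Model

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove bounds on the persistence probability, $P(t)$, of the pure and bond-diluted 2d Ising model after a quench to zero temperature. In the pure case the time-averaged density of domain-wall corners decays at least as a power of time, and $P(t)\le C(\ln t)^{-1/9}$.

In the diluted case we show that freezing is slow at every bond concentration $0<p<1$: the residual persistence, $P(t)-P(\infty)$, is bounded below by a multiple of $t^{-\kappa(p)}$. The exponent vanishes with the disorder, $\kappa(p)\le C(1-p)^{1/854}$. For $p<1/2$ we also prove a power-law upper bound. The exponential decay inferred from simulations is therefore not the asymptotic law. The slow relaxation is caused by entropic barriers.

---

The persistence probability, $P(t)$, of a coarsening spin system is the probability that a given spin has not flipped by time $t$ [1]. Its decay exponent is known exactly in one dimension [2]. For the pure 2d Ising model at zero temperature, simulations give $P(t)\sim t^{-\theta}$ with $\theta\approx0.2$ [1,3,4].

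Much less has been proved in 2d. Nanda, Newman and Stein [5] showed that every spin flips infinitely often, so that $P(t)\to0$. Camia, De Santis and Newman [6] showed that the density of domain-wall corners tends to zero. Neither result gives a rate, and the quantitative theorems of [7,8] require a strongly biased initial state.

For weak bond dilution, Jain [9] observed a pure-like regime, then a decay consistent with $(\ln t)^{-0.63}$, and finally freezing at a plateau, $P(\infty)>0$. Newman and Stein [10] showed that the plateau is approached exponentially fast in certain other disordered models. Simulations of the diluted model with bond concentration $p\le1/2$ were then also found to indicate an exponential approach [11,12]. Here we prove that the approach is never faster than algebraic, and that it is slower than any prescribed power when the dilution is weak enough.

The Hamiltonian is
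$$H=-\sum_{\langle xy\rangle}J_{xy}S_xS_y ,\tag{1}$$
with $S_x=\pm1$ on the infinite square lattice. The couplings are independent, with
$$\Pr(J_{xy}=1)=p,\qquad \Pr(J_{xy}=0)=q=1-p .\tag{2}$$
The initial spins are independent and unbiased. We use the continuous-time form of the update rule of [9]. Let $h_x=\sum_yJ_{xy}S_y$, and give each site four independent Poisson streams of *marks*, each of rate $1/2$:

1. a mark of the first kind sets $S_x=+1$ if $h_x>0$;
2. a mark of the second kind sets $S_x=+1$ if $h_x\ge0$;
3. a mark of the third kind sets $S_x=-1$ if $h_x<0$;
4. a mark of the fourth kind sets $S_x=-1$ if $h_x\le0$.

We call the first two kinds *up* marks and the others *down* marks. An *unstable* spin ($S_xh_x<0$) flips at rate 1, a *tied* spin ($h_x=0$) flips at rate $1/2$, and other spins do not flip.

If $\tau$ is the first flip time of the spin at the origin, then
$$P(t)=\Pr(\tau>t),\qquad R(t)=P(t)-P(\infty)=\Pr(t<\tau<\infty).\tag{3}$$
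Probabilities and averages $\langle\cdots\rangle$ include the bonds, the initial spins and the marks. Distances are measured in the maximum norm. The letter $C$ denotes absolute constants, while $A$ and $A'$ denote positive constants that may depend on $p$.

Domain walls consist of the dual-lattice edges that separate unequal spins. A dual vertex is a *corner* if it meets exactly two wall edges and these are perpendicular. It is a *crossing* if it meets four. Let $c(t)$ be the probability that a given vertex is a corner or a crossing in the pure model.

**Theorem 1.** *For $T\ge2$, $\ \frac1T\int_0^Tc(t)\,dt\le CT^{-1/71}$.*

**Theorem 2.** *For $1/2\le p\le1$ and $t\ge2$, $\ P(t)\le C\,[\ln\min(t,1/q)]^{-1/9}$.*

These are needed, or obtained, on the way to our main result.

**Theorem 3.** *(a) For every $0<p<1$ and $t\ge1$,*
$$R(t)\ge A\,t^{-\kappa(p)},\qquad \kappa(p)\le\begin{cases}C\,q^{1/854},&p\ge1/2,\\ C\ln(1/p),&p\le1/2.\end{cases}\tag{4}$$
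*(b) For $0<p<1/2$ and $t\ge1$, $\ R(t)\le A'\,t^{-\kappa'(p)}$, where $\kappa'(p)>0$ and $\kappa'(p)\ge(\ln(1/p)-C)/\ln16$.*

We use three standard properties of the dynamics.

*Monotonicity.* For fixed bonds, raising initial spins, adding up marks or deleting down marks can only raise the spins at later times.

*Harris inequality.* Events that are increasing in this sense are positively correlated, and so are decreasing events [13].

*Locality.* Influence can reach $x$ from distance $r$ only along a time-ordered chain of $r$ marks at successively adjacent sites. The expected number of such chains in $[0,t]$ is at most $(8t)^r/r!$. Hence, for $r\ge50t$, the history of $S_x$ up to time $t$ is determined by the data within distance $r$ of $x$, outside an event of probability $2^{-r}$.

We begin with the pure case.

**Proof of Theorem 1.** We work on an $N\times N$ torus and let $N\to\infty$ at the end, using locality. The law $\mu=\mu_t$ of the configuration $\sigma$ is strictly positive. It is invariant under lattice symmetries and under spin reversal.

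*Step 1: dissipation.* We adapt the entropy-production method of [14]. Write $\sigma^x$ for $\sigma$ with the spin at $x$ reversed, and set
$$d(t)=\sum_{\sigma:\ x\text{ tied}}\Big(\sqrt{\mu(\sigma)}-\sqrt{\mu(\sigma^x)}\Big)^2+\mu(x\text{ unstable}).\tag{5}$$
This does not depend on $x$. Let $E(\sigma)$ be the number of unsatisfied bonds, and let $F=\sum_\sigma\mu(\sigma)[\ln\mu(\sigma)+\beta E(\sigma)]$ with $\beta>0$. Then $-N^2\ln2\le F\le2\beta N^2$. If $w_x(\sigma)$ is the flip rate,
$$\frac{dF}{dt}=\sum_{x,\sigma}w_x(\sigma)\mu(\sigma)\Big[\ln\frac{\mu(\sigma^x)}{\mu(\sigma)}+\beta\big(E(\sigma^x)-E(\sigma)\big)\Big].$$
By $\ln u\le2(\sqrt u-1)$, the tied terms at $x$ contribute at most $-\frac12$ times the sum in (5). An unstable flip lowers $E$ by at least 2. By $\ln u\le u-1$, the unstable terms therefore contribute at most $e^{-2\beta}-\mu(x\text{ unstable})$. Thus $dF/dt\le N^2(e^{-2\beta}-d/2)$, and the choice $e^{2\beta}=T$ gives
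$$\int_0^Td(t)\,dt\le C\ln T.\tag{6}$$

Now fix $t$ and put $\delta=d(t)+1/T$. We shall show that, for $N$ large in terms of $T$,
$$c(t)\le C\delta^{1/70}.\tag{7}$$
The theorem follows from (6), (7) and Jensen's inequality. We may assume $\delta\le1$.

*Step 2: caps and crossings.* This step makes quantitative some geometrical observations of [6,15]. Let $\mathcal B$ be a set of configurations in each of which $x$ is tied or unstable, and let $\mathcal B^x$ be its image under the flip. The triangle inequality in $\ell^2$ gives
$$\sqrt{\mu(\mathcal B)}\le\sqrt{\mu(\mathcal B^x)}+\sqrt\delta.\tag{8}$$

A *cap* is a horizontal or vertical line of $j\ge1$ equal spins, bordered by opposite spins at both ends and along the whole of one side. Flip its first $j-1$ spins in order. Each is tied or unstable when its turn comes, and the last spin is left unstable. By (8), a cap in a given position has probability at most $j^2\delta$. The probability of a cap within distance $m$ of a given vertex is therefore at most $Cm^5\delta$.

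Let $\chi$ be the probability of a crossing at a given vertex. Follow one of the four arms of a crossing straight outwards. If we meet a perpendicular wall edge, the spins on that side of the arm form a cap. So, if there is no cap within distance $m+2$, all four arms run for $m$ steps without meeting a perpendicular wall edge. Two such crossings cannot lie within distance $m$ of each other, since their arms would meet. Hence $\chi\le m^{-2}+Cm^5\delta$, and $m=\lceil\delta^{-1/7}\rceil$ gives
$$\chi\le C\delta^{2/7}.\tag{9}$$

*Step 3: staircases.* Orient each wall edge so that the plus spin is on its left. A vertex that is not a crossing then has at most one incoming and one outgoing wall edge.

A *staircase* is a dual path of $2n$ steps, each to the east or north. It is *present* if all its steps are oriented wall edges and none of its vertices is a crossing. At most one staircase is present from a given starting vertex. Call a staircase *slanted* if it has more than $K$ steps of each kind. Let $\rho$ be the probability that a slanted staircase is present from a given start.

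Suppose a wall turns from east to north at $v$, with no cap or crossing within distance $2n+2$. Two successive turns in the same sense would enclose a cap. The wall therefore uses only east and north steps for $2n$ steps before and after $v$, and $v$ is an interior vertex of $2n-1$ present staircases.

A staircase has at most $n$ east-to-north turns, and at most $K$ if it is not slanted. By translation invariance, the probability of such a vertex $v$ is at most $(K+n\rho)/(2n-1)$. The eight kinds of oriented corner are equally likely, so
$$c(t)\le C\big(K/n+\rho+n^2\chi+n^5\delta\big).\tag{10}$$

*Step 4: slanted staircases are rare.* The idea is that these walls fluctuate almost freely, so that a high density of them would force collisions.

Fix a vertex $v$. Among the staircases with the same endpoints as $\gamma$, let $\pi(\gamma)$ be the fraction whose middle vertex is $v$. Put
$$X=\sum_{\gamma\ \text{slanted and present}}\pi(\gamma).$$
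The values of $\pi$ on the translates of a staircase sum to one, so $\langle X\rangle=\rho$. If $\gamma$ is slanted and has $j$ north steps, then either $\pi(\gamma)=0$ or, for some $i$,
$$\pi(\gamma)=\binom ji\binom{2n-j}{n-i}\Big/\binom{2n}{n}\le\frac{2\sqrt n}{\sqrt{j(2n-j)}}\le\frac2{\sqrt K}.$$
Here we used $\binom ji\le2^j/\sqrt j$ and $\binom{2n}n\ge4^n/(2\sqrt n)$. Let $g(\gamma,\gamma')$ be the square root of the probability that both $\gamma$ and $\gamma'$ are present. Then
$$\rho^2\le\langle X^2\rangle\le\frac{2\rho}{\sqrt K}+\sum_{\gamma,\gamma'}\pi(\gamma)\pi(\gamma')\,g(\gamma,\gamma')^2.\tag{11}$$
The sum runs over pairs with distinct starts $u,u'$, both among the $n+1$ vertices from which $v$ is reached in $n$ steps.

Two such staircases cannot both be present if they share a vertex, because tracing the unique incoming edges backwards would give $u=u'$. Fix all four endpoints, and give the pairs $(\gamma,\gamma')$ the uniform measure. Then $g$ vanishes on a fraction at least $\pi\pi'$ of the pairs, where $\pi=\pi(\gamma)$ and $\pi'=\pi(\gamma')$. By the Cauchy–Schwarz inequality, the variance of $g$ is at least $\pi\pi'$ times its mean square.

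A *move* interchanges two adjacent unequal steps of one staircase, and so carries it across a single site $x$. Moves generate the symmetric exclusion process on a segment of length $2n$. Its spectral gap equals that of a single random walker, whatever the number of particles [16], and is thus at least $1/(Cn^2)$. Two independent copies obey the same bound. Hence, for fixed endpoints,
$$\pi\pi'\sum_{\gamma,\gamma'}g^2\le Cn^2\sum_{\gamma,\gamma'}\ \sum_{\text{moves}}(\Delta g)^2,\tag{12}$$
where $\Delta g$ is the change in $g$ under the move.

Let $\mathcal E_x$ be the set of $\sigma$ in which either $x$ is unstable, or $x$ is tied and one of $\sigma,\sigma^x$ has a crossing at one of the four dual vertices around $x$. By (8) and (9), $\mu(\mathcal E_x)\le C\delta^{2/7}$.

Suppose a move across $x$ takes $\gamma$ to $\tilde\gamma$. Let $\mathcal A$ be the event that $\gamma$ and $\gamma'$ are present, and $\tilde{\mathcal A}$ the event that $\tilde\gamma$ and $\gamma'$ are present. On $\mathcal A\setminus\mathcal E_x$ the spin at $x$ is tied, and the two wall edges beside it belong to $\gamma$. Flipping it replaces $\gamma$ by $\tilde\gamma$, leaves $\gamma'$ intact and creates no crossing. The same holds in reverse, so the flip is a bijection from $\mathcal A\setminus\mathcal E_x$ to $\tilde{\mathcal A}\setminus\mathcal E_x$. Consequently
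$$(\Delta g)^2\le3\sum_{\sigma\in\mathcal A\setminus\mathcal E_x}\Big(\sqrt{\mu(\sigma)}-\sqrt{\mu(\sigma^x)}\Big)^2+3\mu(\mathcal A\cap\mathcal E_x)+3\mu(\tilde{\mathcal A}\cap\mathcal E_x).$$

Fix $u$, $u'$, $x$ and which staircase is moved. As the pair varies, with its final vertices now free, the events $\mathcal A$ are disjoint, and so are the events $\tilde{\mathcal A}$. These terms therefore sum to at most $C\delta^{2/7}$. There are at most $Cn^4$ choices of $(u,u',x)$, so by (12) the sum in (11) is at most $Cn^6\delta^{2/7}$. It follows that
$$\rho\le2K^{-1/2}+Cn^3\delta^{1/7}.$$
Inserting this and (9) in (10), with $K=n^{2/3}$ and $n=\lceil\delta^{-3/70}\rceil$, gives (7). ∎

By Theorem 1, for each integer $k\ge2$ there is a time
$$t_k\in[k^{213}/2,\ k^{213}]\quad\text{with}\quad c(t_k)\le Ck^{-3}.$$
At that time a given $k\times k$ block contains no corner or crossing, with probability at least $1-C/k$. On this event the mixed second difference of the spins vanishes on every plaquette of the block. Summing over plaquettes,
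$$S_{(0,0)}=S_{(i,0)}+S_{(0,j)}-S_{(i,j)},\qquad 0\le i,j<k.\tag{13}$$
Since $|S_{(i,j)}|=1$, either the bottom row or the left column of the block is constant. By symmetry, any horizontal or vertical segment $I$ of $k$ sites satisfies
$$\Pr(I\text{ is all plus at time }t_k)\ge\tfrac14(1-C/k).\tag{14}$$

**Proof of Theorem 2.** We use an averaging argument in the spirit of the Fisher–Huse bound on autocorrelations [17]. First take $p=1$, and let $1\le s\le t_k$. Put $Y_x=S_x(0)$ if $x$ has not flipped by time $s$, and $Y_x=0$ otherwise. Then
$$\langle Y_0S_0(t_k)\rangle\ge2P(t_k)-P(s).$$

The $Y_x$ have mean zero, and locality gives $\sum_x|\langle Y_0Y_x\rangle|\le Cs$ along any row or column. The average of $Y$ over a segment of length $k$, or over a $k\times k$ block, thus has mean square at most $Cs/k$.

Average (13) over $i$ and $j$, multiply by $Y_0$, and use $\langle Y_0S_x(t_k)\rangle=\langle Y_{-x}S_0(t_k)\rangle$. The Cauchy–Schwarz inequality gives $\langle Y_0S_0(t_k)\rangle\le C\sqrt{s/k}+C/k$. With $s\ge2$ an integer and $k=s^2$, we obtain
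$$P(s^{426})\le\tfrac12P(s)+Cs^{-1/2}.\tag{15}$$
Iteration along $s_j=2^{426^j}$ yields $P(s_j)\le C2^{-j}$. As $426<2^9$ and $P$ is decreasing, $P(t)\le C(\ln t)^{-1/9}$.

For $p<1$, apply locality with $r=\lceil50q^{-1/3}\rceil$. Some bond within distance $r$ of the origin is missing with probability at most $Cqr^2$. The diluted and pure persistence probabilities therefore differ by at most $Cq^{1/3}$ for $t\le q^{-1/3}$. Later times follow because $P$ is decreasing. ∎

We now turn to the approach to the plateau. At positive temperature, rare regions with large energy barriers slow the relaxation of dilute magnets [18]. Entropic barriers can produce slow dynamics even at zero temperature [19,20]. We construct a rare region, or *trap*, whose entropic barrier is proportional to its length.

Fix integers $a\ge2$, $b\ge4$ and $n\ge1$, and put $M=a+b$ and $W=(n-1)M+a$. With $j=0,\dots,n-1$, the trap consists of the following sets of sites (Figure 1):

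- the *cells* $[jM+1,jM+a]\times[1,a]$;
- the *wire* $[1,W]\times\{a+1\}$, whose last site is $z=(W,a+1)$;
- horizontal plus *bars* $[jM+1,jM+a]\times[-1,0]$;
- vertical plus bars $[jM-1,jM]\times[1,a]$, the first of which is extended to height $a+1$;
- vertical minus bars $[jM+a+1,jM+a+2]\times[1,a]$, the last of which is extended to height $a+1$;
- one horizontal minus bar $[1,W]\times[a+2,a+3]$.

```
. . - - - - - - - - - - - . .
. . - - - - - - - - - - - . .
+ + w w w w w w w w w w z - -
+ + o o o - - . + + o o o - -
+ + o o o - - . + + o o o - -
+ + o o o - - . + + o o o - -
. . + + + . . . . . + + + . .
. . + + + . . . . . + + + . .
```
*Figure 1. The trap with $a=3$, $b=5$, $n=2$, showing the bars (+, −), the cells (o) and the wire (w, z).*

We require the following bonds to be missing: the four bonds that leave each bar through its two ends, and both vertical bonds at each wire site that is not above a cell. All other bonds touching the trap must be present.

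Every site of a bar then has a strict majority of its bonds inside the bar. A bar whose spins are all equal is therefore frozen for ever. (A single $2\times2$ bar already gives $P(\infty)\ge p^4q^4/8$.)

Let $G_n$ be the event that the bonds are as described and that, at a given time $T$, every bar has its assigned sign, the wire is all minus, and $z$ has not yet flipped.

**Lemma.** *Suppose that, for some fixed $a$, $b$, $T$ and $\lambda$, we have $\Pr(G_n)\ge e^{-\lambda n}$ for every $n$. Then $R(t)\ge At^{-3\lambda/a}$ for all $t\ge1$.*

**Proof.** Let $D$ be the union of the cells and the wire. Among the neighbours joined to a site by a present bond, call those to the west and south *lower* and those to the east and north *upper*. Each site of $D$ has equally many lower and upper neighbours. A lower neighbour outside $D$ lies in a plus bar, and an upper neighbour outside $D$ lies in a minus bar. On $G_n$, the spins of $D$ thus form a finite Markov chain after time $T$.

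From any state, the sites of $D$ can be turned to plus in increasing order of the sum of their coordinates, since each has $h\ge0$ when its turn comes. Hence $z$ eventually flips, with probability one.

It remains to show that $z$ flips late. By monotonicity we may set all the cell spins to plus at time $T$, as this can only make $z$ flip sooner. Call a state of $D$ *ordered* if every plus site has all its lower neighbours plus. The modified state is ordered.

In an ordered state every minus site has all its upper neighbours minus. A minus site can therefore flip only if all its lower neighbours are plus, and a plus site only if all its upper neighbours are minus. Each such flip is a tie and preserves order. The chain on ordered states consequently has symmetric rates.

Every site of $D$ is joined to $z$ by a chain of upper neighbours. So $z$ can become plus only from one state, that in which it is the sole minus site of $D$.

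Let $B=\binom{2a}{a}$. Condition on there being no mark at the first wire site during $[T,T+T']$, which has probability $e^{-2T'}$. The whole wire then stays minus during this interval. Meanwhile the cells evolve independently, each as an irreducible symmetric chain on the $B$ Young diagrams that fit in an $a\times a$ square. Choose $T'$, depending only on $a$, so that each diagram has probability at most $2/B$ at the end of the interval.

Every state of $D$ now has probability at most $(2/B)^n$. This remains true at all later times, because the transition matrix is doubly stochastic. The probability that $z$ flips within a further time $t$ is therefore at most $(t/2)(2/B)^n$.

Take the least $n\ge1$ with $(B/2)^n\ge t$. Since $B\ge2^a$, we have $n\le1+3(\ln t)/a$. Translating $z$ to the origin,
$$R(t)\ge\tfrac12e^{-2T'}\Pr(G_n)\ge\tfrac12e^{-2T'-\lambda}\,t^{-3\lambda/a}.\qquad∎$$

**Proof of Theorem 3(a).** First take $a=2$, $b=4$ and $T=0$. Then $G_n$ prescribes at most $Cn$ bonds and initial spins, and the lemma gives
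$$\kappa(p)\le C\ln(1/pq).\tag{16}$$
This proves (4) except when $q$ is small.

For small $q$ we use large cells. Prescribing the bars at time zero would make $\lambda$ of order $a$, and the exponent would not be small. Instead, we let the early pure-like coarsening create the bars. Set
$$k=\lfloor q^{-1/854}\rfloor,\qquad a=k^{427},\qquad T=t_k,\qquad r=50k^{213},\qquad b=3r,$$
and assume that $k$ is large.

*Bonds.* Require every bond touching a site within distance $r$ of the trap to be present, except for those specified as missing. This prescribes at most $Cna^2$ present bonds and $Cnr$ missing ones. Its probability is at least $\exp[-Cn(qa^2+r\ln(1/q))]$.

*Cores.* Nine lines of $a$ sites run alongside each cell: two on the left, two below, two on the right, and three above, counting the wire. Delete the first and last $3r$ sites of each line, and call the remainder its *core*. Assign the wire the minus sign. Each core is then at distance greater than $2r$ from every missing bond and from every bar or wire site of the opposite sign. Cover each core by at most $a/k$ segments of $k$ sites contained in it.

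For a segment $I$ in a plus core, run the pure dynamics on the sites within distance $r$ of $I$, holding all other spins at minus. Let $E_I$ be the event that $I$ is all plus at time $T$ in this process. This event is increasing, and it depends only on the initial spins and marks within distance $r$ of $I$. By (14) and locality,
$$\Pr(E_I)\ge\tfrac14(1-C/k)-k2^{-r}\ge\tfrac18 .$$
Given the prescribed bonds, monotonicity shows that $E_I$ forces $I$ to be all plus at time $T$ in the true dynamics. For minus cores, define $E_I$ with the signs reversed.

*Remaining sites.* At most $Cnr$ sites of the bars and wire lie outside the cores, and $z$ is one of them. Require each to start with its assigned sign and to receive no mark of the opposite direction during $[0,T]$. For each site this has probability $e^{-T}/2$, and it prevents any flip there.

Together these requirements imply $G_n$. The plus requirements are increasing events and the minus requirements are decreasing events, so the Harris inequality applies within each family. The two families depend on disjoint sets of sites. They are therefore independent of each other, and they are also independent of the bonds. Hence $\Pr(G_n)\ge e^{-\lambda n}$ with
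$$\lambda\le C\big(qa^2+r\ln(1/q)+a/k+rT\big)\le Ck^{426}.$$
The lemma now gives $\kappa(p)\le C/k\le Cq^{1/854}$. ∎

**Proof of Theorem 3(b).** For $p<1/2$ the bond cluster $\mathcal C$ of the origin satisfies $\Pr(|\mathcal C|>m)\le Ae^{-\zeta m}$ for some $\zeta=\zeta(p)>0$ [21]. Counting trees with $m$ edges gives $\Pr(|\mathcal C|>m)\le(Cp)^m$, so we may take $\zeta\ge\ln(1/p)-C$.

Condition on a cluster with at most $m$ sites, and assume by symmetry that $S_0(0)=-1$. Let $U$ be the set of its configurations with $S_0=-1$ from which a configuration with $S_0=+1$ can be reached. If $t<\tau<\infty$, the chain stays in $U$ throughout $[0,t]$.

Divide $U$ into classes connected by tie flips within $U$. To leave a class the chain must either leave $U$ or lower the energy. No class is therefore entered twice before the exit from $U$.

Within a class $\Pi$ the rates are symmetric, and by the definition of $U$ there is a transition out of $\Pi$. Regard the rates as conductances. The mean time spent at a state before leaving $\Pi$ is at most the effective resistance from that state to the exterior [22]. All nonzero rates are at least $1/2$, so this resistance is at most $2|\Pi|$.

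The mean exit time from $U$ is thus at most $\sum_\Pi2|\Pi|^2\le2\cdot4^m$, from any starting state. Applying Markov's inequality to successive intervals of length $4^{m+1}$,
$$R(t)\le Ae^{-\zeta m}+2^{-\lfloor t/4^{m+1}\rfloor}.$$
The choice $m=\lfloor\ln t/\ln16\rfloor$ gives the result with $\kappa'=\zeta/\ln16$. ∎

In summary, the residual persistence of the diluted 2d Ising model never decays exponentially. For $p<1/2$ it lies between two powers of $t$, and both exponents are of order $\ln(1/p)$ as $p\to0$. In the weakly diluted regime of [9] it exceeds a power law whose exponent tends to zero as $p\to1$. For the pure model, Theorems 1 and 2 give what are, to our knowledge, the first proved decay rates for the corner density and the persistence from an unbiased start.

The exponents have not been optimised. The amplitude in (4) is very small, so our bounds do not conflict with exponential fits over simulated time windows. We have not proved a power-law upper bound on $R(t)$ for $p\ge1/2$, the algebraic decay of $P(t)$ in the pure model, or the intermediate-time exponent $0.63$ of [9]. Whether entropic barriers also account for that intermediate logarithmic regime remains open.
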